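\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,xspace}

\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Lto}{\stackrel{\mathcal L}{\longrightarrow}}
\newcommand{\Leq}{\stackrel{\mathcal L}{=}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\quickselect}{\texttt{QuickSelect}\xspace}
\newcommand{\quickval}{\texttt{QuickVal}\xspace}
\newcommand{\quickmin}{\texttt{QuickMin}\xspace}
\newcommand{\quicksort}{\texttt{QuickSort}\xspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The limit law for the QuickVal residual]
{A Short Proof of the Limit Law\\ for the QuickVal Residual}
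\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\quickval is the variant of Hoare's \quickselect that searches among $n$ random keys for a given population quantile. Its total comparison cost $S_n$, divided by~$n$, converges to a random variable~$S$. Fill and Matterer proved that $\sqrt n\,(S_n/n-S)$ converges in law to a scale mixture of centered Gaussians whenever the cost function is $\epsilon$-tame with $\epsilon<1/2$. We give a short proof under the same hypothesis. If the pivots are drawn before the other keys, then $S_n$ agrees, except in the terms belonging to the pivots themselves, with a sum of $n$ conditionally independent and identically distributed variables. H\"older's inequality disposes of the exceptional terms, and one application of the classical central limit theorem finishes the proof. The same comparison gives convergence of moments.
\end{abstract}

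\maketitle

\section{Introduction}\label{S:intro}

Hoare's algorithm \quickselect \cite{Hoare} finds the key of a prescribed rank in a list. It compares one key, the \emph{pivot}, with all the others, and then continues in the sublist that contains its target. Limit laws for the number of key comparisons were obtained in \cite{MMS,GR,HT}, among other papers. When keys are strings of symbols, it is natural to let the cost of a comparison depend on the two keys. To study such costs, Vall\'ee, Cl\'ement, Fill, and Flajolet \cite{VCFF} introduced \quickval, whose target is a fixed quantile $\alpha\in[0,1]$ of the key distribution. Fill and Nakama \cite{FN} showed that its cost $S_n$ on $n$ keys satisfies $S_n/n\to S$, almost surely and in $L^p$, for suitably tame costs.

Fill and Matterer \cite[Theorems 5.1 and 6.1]{FM} then determined the fluctuations of the \emph{residual}
\begin{equation}\label{eq:rho}
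\rho_n:=\frac{S_n}{n}-S,
\end{equation}
in analogy with results for \quicksort such as \cite{Neininger}. They proved that $\sqrt n\,\rho_n$ has a mixed Gaussian limit and that its moments converge. Their argument applies the central limit theorem to the cost of the first $K$ pivots, bounds the contribution of the remaining pivots, and lets first $n$ and then $K$ tend to infinity. This yields a limit law with a centering that depends on the arrival times of the pivots. To replace that centering by $nS$, they bound moments of the arrival times using sums of geometric variables and a singularity estimate for the polylogarithm.

We reprove both theorems without truncation and without estimating arrival times. Let $f(u)$ be the cost of passing a key with seed $u$ through the \emph{whole} infinite sequence of pivots. We construct independent uniform variables $W_1,W_2,\dots$, independent of the pivots, for which
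\[
S_n=f(W_1)+\dots+f(W_n)+o(\sqrt n)\qquad\text{in }L^1.
\]
Given the pivots, the summands are independent and identically distributed (iid) with mean exactly~$S$, so the limit law follows at once.

Section~\ref{S:setup} describes the model and constructs the $W_i$. Section~\ref{S:mixing} bounds the moments of $f$ and identifies the mixing distribution. The main result, Theorem~\ref{T:main}, is stated and proved in Section~\ref{S:conv}, and Section~\ref{S:moments} treats convergence of moments. No result about \quickval is assumed.

\begin{remark}\label{R:IN}
The closest earlier work besides \cite{FM} is that of Ischebeck and Neininger \cite{INconf,IN}, who prove functional limit theorems with $\alpha$ as the parameter. The idea of perturbing the data to make it independent of the pivots is theirs, and Lemma~\ref{L:coupling} is a version of it for a single search path, constructed in the reverse direction. They also express the limiting variance as a conditional variance, as in \eqref{eq:meanvar}. Their proofs truncate the search tree at a fixed level, and their theorem for general costs assumes $\epsilon<1/4$. What we add is the comparison with the untruncated sum (Proposition~\ref{P:approx}), which covers the whole range $\epsilon<1/2$. We consider only a fixed~$\alpha$ and do not reprove their functional results.
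\end{remark}

As an example, let every comparison have unit cost, and let $J_k$ be the interval to which the search is confined after $k$ pivots. Then $f(u)$ is the number of intervals $J_0\supset J_1\supset\cdots$ that contain~$u$. The mean and variance of this count at a uniform point are
\[
S=\sum_{k\ge0}|J_k|,\qquad
\sigma_\infty^2=\sum_{k,\ell\ge0}\bigl(|J_{\max(k,\ell)}|-|J_k|\,|J_\ell|\bigr),
\]
and the limit law of $\sqrt n\,\rho_n$ is centered Gaussian with the random variance $\sigma_\infty^2$.

\section{Set-up}\label{S:setup}

We write $|B|$ for the Lebesgue measure of a set $B$ and $\|\cdot\|_p$ for the $L^p$-norm of a random variable.

\subsection{Probabilistic sources}

As in \cite{FN,FM}, the keys are the images, under an increasing map determined by the source, of iid uniform$(0,1)$ \emph{seeds} $U_1,U_2,\dots$. Comparing the keys with seeds $u$ and $v$ costs $\beta(u,v)$, where $\beta$ is measurable, symmetric, and nonnegative. The source plays no further role.

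\begin{definition}
Let $\epsilon>0$. The cost function $\beta$ is \emph{$\epsilon$-tame} if there is a constant $c$ such that $\beta(u,v)\le c\,|u-v|^{-\epsilon}$ for all distinct $u,v\in(0,1)$.
\end{definition}

\subsection{\quickval and its pivots}\label{S:quickval}

Fix $\alpha\in[0,1]$; the case $\alpha=0$ is \quickmin. We ignore null events, such as ties among the seeds and~$\alpha$. Let $J_0:=(0,1)$. For $k\ge1$, the $k$th pivot is the first seed to fall in $J_{k-1}$. Its arrival time and value are
\[
\tau_k:=\min\{i:U_i\in J_{k-1}\},\qquad V_k:=U_{\tau_k},
\]
and the search continues in
\begin{equation}\label{eq:J}
J_k:=
\begin{cases}
J_{k-1}\cap(V_k,1)&\text{if }V_k<\alpha,\\
J_{k-1}\cap(0,V_k)&\text{if }V_k>\alpha.
\end{cases}
\end{equation}
The open intervals $J_k$ decrease, and each has $\alpha$ in its closure. The $k$th pivot charges a later seed $u$ the amount
\[
h_k(u):=\one(u\in J_{k-1})\,\beta(u,V_k).
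\]
Let $N_i$ be the number of pivots among $U_1,\dots,U_i$, and put
\[
f_i:=\sum_{k=1}^{N_i}h_k,\qquad f:=\sum_{k=1}^\infty h_k .
\]
The function $f_i$ is determined by $U_1,\dots,U_i$, and $f$ is determined by the pivot sequence $V:=(V_k)_{k\ge1}$. The cost of \quickval on $n$ keys is
\begin{equation}\label{eq:Sn}
S_n:=\sum_{k\ge1}\ \sum_{\tau_k<i\le n}h_k(U_i)=\sum_{i=1}^n f_{i-1}(U_i).
\end{equation}

\subsection{Drawing the pivots first}

The theorems below concern laws of functions of the seeds, so we may construct the seeds as we please. From now on we use the following construction.

\begin{lemma}\label{L:coupling}
The seeds can be constructed together with iid uniform$(0,1)$ variables $W_1,W_2,\dots$ so that:
\begin{enumerate}
\item[(a)] given $V_1,\dots,V_{k-1}$, the pivot $V_k$ is uniform on $J_{k-1}$;
\item[(b)] the sequence $(W_i)$ is independent of $V$, and each $W_i$ is independent of $(U_1,\dots,U_{i-1})$;
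\item[(c)] $U_i$ is a pivot if $W_i\in J_{N_{i-1}}$, and otherwise $U_i=W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
First generate $V$ and the $J_k$ by (a) and \eqref{eq:J}. Then generate $(W_i)$ independently of~$V$. Start a counter at $N_0:=0$, and for $i\ge1$, with $k=N_{i-1}$, set
\[
(U_i,N_i):=
\begin{cases}
(W_i,\,k)&\text{if }W_i\notin J_k,\\
(V_{k+1},\,k+1)&\text{if }W_i\in J_k.
\end{cases}
\]
Each $J_k$ contains infinitely many $W_i$, so every $V_k$ is used. By induction, none of $U_1,\dots,U_i$ lies in $J_{N_i}$. Hence $V_{k+1}$ is the first seed in $J_k$, and $V_k$, $J_k$, $N_i$ have the meanings given in Section~\ref{S:quickval}. Since $U_1,\dots,U_{i-1}$ are functions of $V$ and $W_1,\dots,W_{i-1}$, properties (a)--(c) hold.

It remains to check that the $U_i$ are iid uniform. Fix $i$ and $k$, and let $\mathcal G$ be the $\sigma$-field generated by $V_1,\dots,V_k,W_1,\dots,W_{i-1}$. The event $\{N_{i-1}=k\}$ belongs to $\mathcal G$, and on this event $U_1,\dots,U_{i-1}$ are determined by~$\mathcal G$. Given $\mathcal G$, the variables $W_i$ and $V_{k+1}$ are independent and uniform on $(0,1)$ and $J_k$, respectively. So on this event, for Borel $B\subset(0,1)$,
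\[
\Prob(U_i\in B\mid\mathcal G)=|B\setminus J_k|+|J_k|\cdot\frac{|B\cap J_k|}{|J_k|}=|B|.
\]
As $k$ is arbitrary, $U_i$ is uniform and independent of $(U_1,\dots,U_{i-1})$.
\end{proof}

\section{Mixing distribution for the residual limit law}\label{S:mixing}

The centering and the random variance in \cite{FM} are
\begin{equation}\label{eq:series}
S:=\sum_{k\ge1}I_k,\qquad
\sigma_\infty^2:=\sum_{k,\ell\ge1}\bigl(I_{2,k,\ell}-I_kI_\ell\bigr),
\end{equation}
where $I_k:=\int_0^1h_k(u)\,du$ and $I_{2,k,\ell}:=\int_0^1h_k(u)h_\ell(u)\,du$. The next lemma is our only use of tameness. It rests on the familiar geometric shrinking of the search intervals (compare \cite[Lemma~3.1]{FN}).

\begin{lemma}\label{L:Lp}
If $\beta$ is $\epsilon$-tame and $1\le p<1/\epsilon$, then $\|f(W_1)\|_p<\infty$.
\end{lemma}

\begin{proof}
A uniform point cuts an interval into two pieces, the longer of which has on average $3/4$ of the length. By Lemma~\ref{L:coupling}(a) and (b), therefore,
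\begin{equation}\label{eq:shrink}
\Prob(W_1\in J_k)=\E|J_k|\le(3/4)^k .
\end{equation}
Choose $r\in(p,1/\epsilon)$. Tameness gives
\begin{equation}\label{eq:beta}
b^r:=\sup_v\int_0^1\beta(u,v)^r\,du\le\frac{2c^r}{1-r\epsilon}<\infty,
\end{equation}
so $\|\beta(W_1,V_k)\|_r\le b$ by independence. By the inequalities of Minkowski and H\"older,
\[
\|f(W_1)\|_p\le\sum_{k\ge1}\|h_k(W_1)\|_p
\le b\sum_{k\ge1}\Prob(W_1\in J_{k-1})^{\frac1p-\frac1r},
\]
and the last series converges by \eqref{eq:shrink}.
\end{proof}

Suppose now that $\beta$ is $\epsilon$-tame with $\epsilon<1/2$. The series $\sum_{k,\ell}I_{2,k,\ell}=\int_0^1f^2$ and $\sum_{k,\ell}I_kI_\ell=(\int_0^1f)^2$ have nonnegative terms, and their expectations are finite by Lemma~\ref{L:Lp} with $p=2$. Thus the series in \eqref{eq:series} converge absolutely, almost surely and in $L^1$, and
\begin{equation}\label{eq:meanvar}
S=\E[f(W_1)\mid V],\qquad \sigma_\infty^2=\Var\bigl(f(W_1)\mid V\bigr).
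\end{equation}

\section{Convergence}\label{S:conv}

\begin{theorem}[Fill and Matterer {\cite[Theorem 5.1]{FM}}]\label{T:main}
Let $\alpha\in[0,1]$, and let $\beta$ be $\epsilon$-tame with $\epsilon<1/2$. Then
\[
\sqrt n\left(\frac{S_n}{n}-S\right)\Lto\sigma_\infty Z,
\]
where $Z$ is standard normal and independent of $\sigma_\infty$.
\end{theorem}

We prove the theorem by comparing $S_n$ with
\[
T_n:=\sum_{i=1}^n f(W_i).
\]

\begin{proposition}\label{P:approx}
If $\beta$ is $\epsilon$-tame and $1<p<1/\epsilon$, then $\E|T_n-S_n|=O(n^{1/p})$.
\end{proposition}

\begin{proof}
By \eqref{eq:Sn}, $T_n-S_n=\sum_{i=1}^n\Delta_i$, where $\Delta_i:=f(W_i)-f_{i-1}(U_i)$. Let $A_i$ be the event that $U_i$ is a pivot. We make three observations.

(i) \emph{$\Delta_i=0$ outside $A_i$.} There $U_i=W_i\notin J_{N_{i-1}}$ by Lemma~\ref{L:coupling}(c), and $f$ agrees with $f_{i-1}$ outside $J_{N_{i-1}}$.

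(ii) \emph{$\Prob(A_i)\le2/i$.} On $A_i$, no earlier seed lies between $U_i$ and~$\alpha$. So among $U_1,\dots,U_i$, the seed $U_i$ is the nearest to $\alpha$ on its side. At most two of these $i$ seeds have that property, and the seeds are exchangeable.

(iii) \emph{$\|\Delta_i\|_p\le2\|f(W_1)\|_p$.} Each of $U_i$ and $W_i$ is uniform and independent of $(U_1,\dots,U_{i-1})$, which determines $f_{i-1}$. Hence
\[
0\le f_{i-1}(U_i)\Leq f_{i-1}(W_i)\le f(W_i)\Leq f(W_1).
\]

H\"older's inequality and Lemma~\ref{L:Lp} now give
\[
\E|T_n-S_n|\le\sum_{i=1}^n\|\Delta_i\|_p\,\Prob(A_i)^{1-\frac1p}
\le2\|f(W_1)\|_p\sum_{i=1}^n\Bigl(\frac2i\Bigr)^{1-\frac1p}=O(n^{1/p}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Given $V$, the variables $f(W_i)$ are iid with mean $S$ and finite variance $\sigma_\infty^2$, by Lemma~\ref{L:coupling}(b) and \eqref{eq:meanvar}. For each real $t$, the classical central limit theorem gives
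\[
\E\bigl[e^{\mathrm it(T_n-nS)/\sqrt n}\bigm|V\bigr]\to e^{-t^2\sigma_\infty^2/2}\quad\text{almost surely}.
\]
Taking expectations, we get $(T_n-nS)/\sqrt n\Lto\sigma_\infty Z$ by bounded convergence. Proposition~\ref{P:approx} with $2<p<1/\epsilon$ shows that $(T_n-S_n)/\sqrt n\to0$ in $L^1$, and Slutsky's theorem completes the proof.
\end{proof}

\begin{remark}\label{R:weaker}
Tameness entered only through the finiteness of $b$ in \eqref{eq:beta} for some $r>2$. In fact the conclusion of Theorem~\ref{T:main} holds whenever $\E f(W_1)^2<\infty$. In that case the display in (iii) shows that the $\Delta_i^2$ are uniformly integrable, so $\|\Delta_i\|_2\to0$ by (i) and (ii). Then $\E|\Delta_i|\le\|\Delta_i\|_2\sqrt{2/i}=o(i^{-1/2})$, and again $\E|T_n-S_n|=o(\sqrt n)$.
\end{remark}

\section{Convergence of moments for the \quickval residual}\label{S:moments}

\begin{theorem}[Fill and Matterer {\cite[Theorem 6.1]{FM}}]\label{T:moments}
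Let $2\le p<\infty$, and let $\beta$ be $\epsilon$-tame with $\epsilon<1/p$. Then the moments and absolute moments of $\sqrt n\,\rho_n$ of all positive orders at most $p$ converge to those of $\sigma_\infty Z$.
\end{theorem}

We use the Marcinkiewicz--Zygmund inequality in the following form \cite[Section~3.8]{Gut}. For each $q\ge2$ there is a constant $C_q$ such that all iid centered random variables $Y_i$ satisfy
\begin{equation}\label{eq:MZ}
\E|Y_1+\dots+Y_n|^q\le C_q\,n^{q/2}\,\E|Y_1|^q .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:moments}]
Choose $p<q<r<1/\epsilon$. By Theorem~\ref{T:main} and uniform integrability, it suffices to show that $\|S_n-nS\|_q=O(\sqrt n)$. Applying \eqref{eq:MZ} conditionally on $V$, and then Lemma~\ref{L:Lp}, gives $\|T_n-nS\|_q=O(\sqrt n)$.

To bound $T_n-S_n$, define $s$ by $1/q=1/r+1/s$. If $N_n>k$, then one of $W_1,\dots,W_n$ lies in $J_k$. So $\Prob(N_n>k)\le n(3/4)^k$ by \eqref{eq:shrink}, and
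\[
\|N_n\|_s\le\sum_{k\ge0}\Prob(N_n>k)^{1/s}\le\sum_{k\ge0}\min\{1,n(3/4)^k\}^{1/s}=O(\log n).
\]
By (i) in the proof of Proposition~\ref{P:approx}, $|T_n-S_n|\le N_n\max_{i\le n}|\Delta_i|$. H\"older's inequality, (iii) with exponent $r$, and Lemma~\ref{L:Lp} yield
\[
\|T_n-S_n\|_q\le\|N_n\|_s\Bigl(\sum_{i=1}^n\E|\Delta_i|^r\Bigr)^{1/r}=O(n^{1/r}\log n).
\]
This is $o(\sqrt n)$ because $r>2$.
\end{proof}

\end{document}
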